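# Constructive ordinals without Collection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ordinals in IZF_R, intuitionistic Zermelo–Fraenkel set theory with Replacement in place of Collection. First, it is consistent with IZF_R that, in the double-negation interpretation, a single recursive well-order is longer than every ordinal. Transfinite iteration then fails to reach the least fixed point of an arithmetical monotone operator. Second, Replacement nevertheless has the full strength of classical ZF once a weak Löwenheim–Skolem principle for well-foundedness is added. This principle is provable in Zermelo set theory with dependent choice and does not imply Collection. We also show that IZF_R is closed under Markov's rule for primitive recursive predicates.

## 1. Introduction

De Jong, Kraus, Nordvall Forsberg and Xu [1] end their paper with two questions. Which large ordinals can be shown to exist constructively? Can they be used to construct fixed points by transfinite iteration?

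Ordinal arithmetic uses recursion and suprema, which need Replacement but not Collection. We therefore work in IZF_R: intuitionistic logic with Extensionality, Pairing, Union, Infinity, Power Set, full Separation, ∈-Induction and

$$\forall x\in a\,\exists! y\,\varphi\ \to\ \exists b\,\forall x\in a\,\exists y\in b\,\varphi .$$

Dropping uniqueness gives Collection and the theory IZF. An ordinal is a transitive set of transitive sets. By Mostowski collapse, these represent the transitive, extensional, well-founded orders of [1].

The iterates of a monotone operator $\Phi$ on a power set are

$$\Phi^x=\bigcup_{y\in x}\Phi(\Phi^y).$$

They are defined for all sets $x$, in particular for ordinals.

### Previous results

With Collection, the picture is classical. IZF interprets ZF by double negation [2, 15] and proves the same $\Pi^0_2$ sentences [3]. Iteration also reaches least fixed points (cf. [11]). Indeed, Collection gives a set $b$ with $\bigcup_x\Phi^x=\bigcup_{x\in b}\Phi^x=\Phi^{\bigcup b}$, and this largest iterate is closed under $\Phi$.

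Much less is known without Collection.

* IZF_R has the existence property [6] and does not prove Collection [4, 5]. Whether it is equiconsistent with ZF is a long-standing open problem. Friedman and Ščedrov [4] also state a separation of the provably recursive functions of the two theories, which is not used here.
* Powell [7] interpreted ZF in IZF_R plus a double complement axiom. That axiom fails in some Kripke models built over ZFC [8]. For the calculus of inductive constructions, Carneiro [9] proves Con(ZF) from the double negation of excluded middle.
* Bauer and Lumsdaine [10] showed that *trichotomous* ordinals need not suffice for iteration in a topos. This does not cover the general ordinals of [1].
* Friedman's $A$-translation is available for IZF [3, 12]. The direct argument does not handle Replacement, because the translation changes the meaning of uniqueness.

### New results

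Fix a primitive recursive family $(\prec_d)_{d\in\omega}$ of linear orders of $\omega$, provably linear in Heyting arithmetic and each with greatest element $0$. Choose it so that its well-founded members have order types cofinal in $\omega_1^{CK}$. Kleene–Brouwer orders provide such a family. Put

$$\Phi_d(X)=\{n:\forall m\prec_d n\ \neg\neg(m\in X)\}.$$

**Theorem A.** If ZF is consistent, then so is IZF_R together with the statement that, for some $d$,

1. the least fixed point of $\Phi_d$ is $\omega$, and
2. $0\notin\Phi_d^x$ for every set $x$.

In the double-negation interpretation of this theory, $\prec_d$ is a well-order that embeds in no ordinal. In particular, IZF_R does not prove the double-negation interpretation of ZF.

This rules out the usual route from IZF_R to ZF. The next theorem provides another.

A *graph* is a set with a binary relation $<$ and a base point. A node is *accessible* if it lies in every subset that contains a node whenever it contains all its predecessors. A graph is *well-founded* if its base point is accessible. A *map* of graphs preserves $<$ and the base point. If $G$ maps to a well-founded graph, then $G$ is well-founded. Consider the following principle.

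> **(W)** There is a set $\mathcal T$ of graphs such that a graph $G$ is well-founded whenever every $T\in\mathcal T$ admitting a map to $G$ is well-founded.

Classically, under dependent choice, one can let $\mathcal T$ consist of a single infinite descending path. Constructively, (W) follows from a downward Löwenheim–Skolem principle (Section 6).

**Theorem B.** In IZF_R + (W) there is a nontrivial complete Boolean algebra $B$ such that every axiom of ZF holds in $V^B$. The theories IZF_R + (W) and ZF are equiconsistent, prove the same $\Pi^0_2$ sentences, and prove the well-foundedness of the same primitive recursive relations.

**Theorem C.** Let $R$ be primitive recursive. If IZF_R proves $\forall n\,\neg\neg\exists m\,R(n,m)$, then it proves $\forall n\,\exists m\,R(n,m)$.

Theorem A answers the iteration question of [1] negatively for IZF_R and its subtheories. I do not construct a univalent version of the model. Theorem B reduces the equiconsistency problem to whether adding (W) preserves consistency. I do not settle the problem for IZF_R alone.

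## 2. A Friedman translation that preserves Replacement

Work in IZF_R and fix a proposition $A$, possibly with parameters. We combine Friedman's translation with McCarty's realizability [13]. The combination is related to van Oosten's description of modified realizability [14]. The new ingredient is Lemma 2.

Write $e\cdot n$ for Kleene application. An assertion about $e\cdot n$ includes its definedness. Write $e=\langle e_0,e_1\rangle$ for numerical pairing, and put $[n,h]=1+\langle n,h\rangle$.

Every set $x$ is a name, but only its elements $(n,u)$ with $n\in\omega$ matter. Let $\operatorname{dom}x$ be the set of these $u$. Define:

* $e\ \mathbf r\ \bot$ iff $A$.
* $e\ \mathbf r\ x\in y$ iff either $e=0$ and $A$, or $e=[n,h]$ and $h\ \mathbf r\ x=v$ for some $(n,v)\in y$.
* $e\ \mathbf r\ x=y$ iff $e_0\cdot n\ \mathbf r\ u\in y$ for all $(n,u)\in x$, and $e_1\cdot n\ \mathbf r\ v\in x$ for all $(n,v)\in y$.
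* Conjunction, disjunction and implication have Kleene's usual clauses.
* $e\ \mathbf r\ \forall x\,\varphi$ iff $\forall x\,(e\ \mathbf r\ \varphi)$, and likewise for $\exists$.

The atomic clauses are a recursion on pairs of names. The number $0$ acts as a detectable error value, permitted only when $A$ holds.

**Lemma 1.** Intuitionistic logic with equality is sound for $\mathbf r$, and all axioms of IZF_R other than Replacement are realized.

*Proof.* This is McCarty's verification with an additional error case. By induction on $\varphi$, there is a number $z_\varphi$ that realizes every instance of $\varphi$ if $A$ holds. This gives *ex falso*. Whenever a membership realizer is $0$, we return $z_\varphi$ for the current goal $\varphi$.

The recursion theorem gives $i$ with $i_0\cdot n=i_1\cdot n=[n,i]$, and $i$ realizes $x=x$. Symmetry swaps the two components. Transitivity composes the matchings recursively and propagates $0$. Substitution follows by induction on formulas. For Extensionality, apply the given inclusions to $[n,i]$.

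The existence axioms have these witnesses:

* Pairing: $\{(0,x),(0,y)\}$.
* A superset of the union: $\{(0,w):\exists v\in\operatorname{dom}x\ (w\in\operatorname{dom}v)\}$.
* Separation: $\{(\langle n,f\rangle,u):(n,u)\in x,\ f\ \mathbf r\ \varphi(u)\}$.
* A superset of the power set: $\{0\}\times\mathcal P(\omega\times\operatorname{dom}x)$. From a realizer of $y\subseteq x$ one computes a realizer of $y=\{(e,u):u\in\operatorname{dom}x,\ e\ \mathbf r\ u\in y\}$.
* Infinity: $\bar\omega=\{(n,\bar n):n\in\omega\}$, where $\bar n=\{(m,\bar m):m<n\}$. Primitive recursion realizes that $\bar\omega$ is the least inductive set.

Finally, let $e$ realize the premise of ∈-Induction for $\varphi$. By the recursion theorem, compute $g$ such that $g\cdot0=z_\varphi$ and $g\cdot[n,h]$ is $e\cdot g$ transported along the equality realizer $h$. Induction on names shows that $g$ realizes $\forall y\in x\,\varphi(y)$ and that $e\cdot g$ realizes $\varphi(x)$. ∎

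Names that are realized to be equal may have very different ranks. We use the equality realizer to remove the excess. Define recursively, for all $h$ at once,

$$z|h=\{(n,u|h'):(n,u)\in z\text{ and }h_0\cdot n=[m,h']\text{ for some }m\}.$$

Also define

$$M_y=\mathcal P\Big(\omega\times\bigcup_{v\in\operatorname{dom}y}M_v\Big).$$

**Lemma 2.** There is a total recursive function $t$ such that, whenever $h\ \mathbf r\ z=y$, we have $z|h\in M_y$ and $t(h)\ \mathbf r\ z=z|h$.

*Proof.* Define $t$ by the recursion theorem. On input $n$, both components of $t(h)$ compute $h_0\cdot n$. If the result is $0$, they return $0$. If it is $[m,h']$, the first returns $[n,t(h')]$, and the second returns $[n,s]$, where $s$ is $t(h')$ with its components swapped.

Use induction on $z$, and let $(n,u)\in z$. If $h_0\cdot n=0$, then $A$ holds, so $0$ realizes $u\in z|h$. Otherwise $h_0\cdot n=[m,h']$, and $h'$ realizes $u=v$ for some $v\in\operatorname{dom}y$. By induction, $u|h'\in M_v$ and $t(h')$ realizes $u=u|h'$.

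Every element of $z|h$ arises in this second way. Both claims follow. ∎

**Proposition 3.** For every theorem $\varphi$ of IZF_R, the theory IZF_R proves that $\varphi$ is realized for every $A$.

*Proof.* Only Replacement remains. Suppose $e$ realizes

$$\forall x\in a\,\exists y\,\big(\varphi(x,y)\wedge\forall z\,(\varphi(x,z)\to z=y)\big).$$

For $(n,x)\in a$, put $\langle f,g\rangle=e\cdot[n,i]$ and $h=g\cdot f$. There is a name $y$ such that $f\ \mathbf r\ \varphi(x,y)$, and such that $h\ \mathbf r\ z=y$ whenever $f\ \mathbf r\ \varphi(x,z)$. Consider the class

$$C(n,x)=\{z|h:f\ \mathbf r\ \varphi(x,z)\}.$$

By Lemma 2 it is contained in $M_y$, so it is a set. Its definition does not mention $y$. Replacement therefore produces the name

$$b=\{0\}\times\bigcup_{(n,x)\in a}C(n,x).$$

Now $[0,i]$ realizes $y|h\in b$, and transporting $f$ along $t(h)$ gives a realizer of $\varphi(x,y|h)$. Both are computed from $e$ and $n$.

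An arbitrary realizer of $x'\in a$ is either $0$ or of the form $[n,l]$, where $l$ realizes $x'=x$ for some $(n,x)\in a$. *Ex falso* handles the first case and substitution handles the second. ∎

We need one fact about arithmetic. For primitive recursive $F$, induction on its definition and on its arguments shows that $F(\bar n)=\overline{F(n)}$ is realized. Distinct numerals are realized to be distinct. Thus every true numerical instance of a primitive recursive predicate, or of its negation, is realized.

**Proof of Theorem C.** Fix $n$ and let $A$ be $\exists m\,R(n,m)$. A realizer of $\exists m\in\omega\,R(\bar n,m)$ yields either $A$ or a number $m$ for which $R(\bar n,\bar m)$ is realized. In the latter case, either $R(n,m)$ holds or $\bot$ is realized. So $A$ holds in every case.

Hence a constant function realizes $\neg\exists m\in\omega\,R(\bar n,m)$. By Proposition 3, the negation of this formula is also realized. Thus $\bot$ is realized, which means $A$. ∎

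## 3. Short ordinals

Work classically in ZFC. For now, assume that $T=\mathrm{ZFC}$ has a transitive model. We remove this assumption at the end of the section.

### A Kripke model of recursive height

The construction is a semantic form of the slash, in the tradition of [4, 6].

A *term* is a parameter-free formula $\tau(x)$ with $T\vdash\exists!x\,\tau(x)$. We identify provably equal terms. Write $s\in_Tt$ when $T$ proves $s\in t$. This relation is recursively enumerable on codes, and it is well-founded because $T$ has a transitive model. By $\Sigma^1_1$-boundedness, all its ranks lie below some $\lambda<\omega_1^{CK}$.

The Kripke model $\mathcal K$ has a root and one leaf for each model of $T$ with universe $\omega$. The root domain is $D=\bigcup_tD_t$, where by recursion on $\in_T$,

$$D_t=\{t\}\times\mathcal P\Big(\bigcup_{s\in_Tt}D_s\Big).$$

At the root, equality is identity, and the members of $(t,X)$ are the elements of $X$. At a leaf $M$, the element $(t,X)$ becomes $t^M$.

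Root membership is well-founded with all ranks below $\lambda$. By completeness, a formula with root parameters holds at every leaf exactly when $T$ proves it of the corresponding terms.

**Lemma 4.** $\mathcal K$ is a model of IZF_R.

*Proof.* The leaves satisfy the axioms, so consider the root. Coextensional elements have provably equal terms and the same second components, which gives Extensionality. The well-foundedness of root membership gives ∈-Induction.

For Pairing, Union, Power Set, Separation and Replacement, let $\psi(y)$ define the required set. For Replacement, assume that the root forces the premise, so that $T$ proves it. In each case there is a term $t$ provably equal to $\{y:\psi(y)\}$. Put

$$X=\{y\in D:\text{the root forces }\psi(y)\}.$$

The term of each $y\in X$ is provably in $t$. Hence $(t,X)\in D$, and it is the required witness.

For Infinity, put $n^*=(n,\{m^*:m<n\})$ and take $(\omega,\{n^*:n\in\omega\})$. In particular, the natural numbers at the root are standard. ∎

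### Realizability inside the model

Let $A$ say that the root element $(1,\varnothing)$ is inhabited. It holds at every leaf and fails at the root. Apply Section 2 inside $\mathcal K$ with this $A$.

Call a formula with parameters in $D$ *valid* if the root forces that it has a realizer. Theorems of IZF_R are valid, validity is closed under deduction, and $\bot$ is not valid. The realizability clauses give four further facts.

**(a)** If $\exists y\,\varphi(y)$ is valid, then $\varphi(y)$ is valid for some $y\in D$.

**(b)** If $y\in x$ is valid, then $y=v$ is valid for some $v\in D$ of smaller root rank than $x$. If $x=\bar\omega$, we may take $v=\bar k$ for a standard $k$.

**(c)** $\neg\varphi$ is valid exactly when $\varphi$ is not. In that case it is realized by a fixed code $c$ of the zero function. Indeed, $c$ realizes every negation at the leaves, since $A$ holds there.

**(d)** If the validity of $\psi(\vec x)$ implies that of $\chi(\vec x)$ for all $\vec x\in D$, then $\forall\vec x\,(\psi\to\neg\neg\chi)$ is valid. By (c), the constant function with value $c$ realizes it.

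Choose $d$ such that ${\prec}={\prec_d}$ is a well-order in which $0$ has rank at least $\lambda$. Write $|n|$ for the $\prec$-rank of $n$, and $\Phi$ for $\Phi_d$.

*Statement 1 of Theorem A is valid.* Suppose that $X\subseteq\omega\wedge\Phi(X)\subseteq X$ is valid. We show by external induction on $\prec$ that each $\bar n\in X$ is valid.

If $y\in\omega\wedge y\prec\bar n$ is valid, then by (b), $y=\bar k$ is valid for some $k$. We have $k\prec n$, since otherwise $\neg(\bar k\prec\bar n)$ would be valid. By induction, $y\in X$ is valid. So (d) makes $\bar n\in\Phi(X)$ valid, and hence $\bar n\in X$ is valid.

By (b) and (d) again, it is valid that every $\Phi$-closed $X\subseteq\omega$ satisfies $\forall n\in\omega\ \neg\neg(n\in X)$. For such an $X$ we have $\omega=\Phi(X)\subseteq X$, as required.

*Statement 2 is valid.* We show, by induction on the root rank $\operatorname{rk}x$, that

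$$\bar n\in\Phi^x\text{ is valid}\quad\Longrightarrow\quad|n|<\operatorname{rk}x.$$

By (a) and (b), there is $v$ with $\operatorname{rk}v<\operatorname{rk}x$ such that $\bar n\in\Phi(\Phi^v)$ is valid. For each $m\prec n$, the formula $\neg\neg(\bar m\in\Phi^v)$ is then valid. By (c), so is $\bar m\in\Phi^v$, and induction gives $|m|<\operatorname{rk}v$. Hence $|n|\le\operatorname{rk}v<\operatorname{rk}x$.

Since $|0|\ge\lambda$, no instance of $\bar0\in\Phi^x$ is valid. Thus $c$ realizes $\forall x\,(\bar0\notin\Phi^x)$.

It remains to remove the assumption of a transitive model. A derivation of a contradiction from the theory of Theorem A uses finitely many axioms. The argument above then needs only finitely many axioms in $\mathcal K$, and hence only a finite fragment $T$ of ZFC. By reflection, ZFC proves that this fragment has a transitive model. Such a derivation would therefore make ZFC, and so ZF, inconsistent.

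This proves the consistency assertion of Theorem A. The remaining assertion is Corollary 7.

## 4. Boolean-valued models without Collection

Work again in IZF_R, and let $B$ be a complete Boolean algebra. Every set is a name, with relevant elements $(u,b)$ for $b\in B$. Define $\operatorname{dom}x$, Boolean values $⟦\varphi⟧$ and check names as usual [15]. The values of unbounded quantifiers exist by Separation on $B$. Write $\Vdash\varphi$ for $⟦\varphi⟧=1$.

The usual verification shows that $V^B$ satisfies classical logic, Extensionality, Pairing, Union, Infinity, Separation, Power Set and ∈-Induction. It does not use Collection: the witnesses are explicit names, and ∈-Induction follows by induction on names.

For Power Set, and below, we use the name

$$y{\restriction}x=\{(u,⟦u\in y⟧):u\in\operatorname{dom}x\},$$

which satisfies $⟦y\subseteq x⟧\le⟦y=y{\restriction}x⟧$. Also, $\check\omega$ is the model's $\omega$, and primitive recursive functions take their usual values on check names.

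Define names for the levels of the cumulative hierarchy by ∈-recursion:

$$N_r=\{(z,1):\exists s\in r\ (z\subseteq\operatorname{dom}N_s\times B)\}.$$

The property of $\restriction$ gives

$$⟦y\in N_r⟧=\bigvee_{s\in r}⟦y\subseteq N_s⟧.\tag{1}$$

**Lemma 5.**

1. $\Vdash$ "$N_r$ is transitive". If $s\in r$, then $\Vdash N_s\in N_r$.
2. For every name $y$ there is $r$ with $\Vdash y\in N_r$.
3. $\Vdash N_r\in N_s\ \vee\ N_s\subseteq N_r$.

*Proof.* Part 1 follows from (1) by induction on $r$.

For part 2, put $\rho(y)=\{\rho(u):u\in\operatorname{dom}y\}$. Induction gives $\Vdash y\subseteq N_{\rho(y)}$, so $r=\{\rho(y)\}$ works.

Call the assertion of part 3 $L(r,s)$. Suppose $L(s',r)$ holds for all $s'\in s$, and reason in $V^B$. If $N_r\notin N_s$, then $N_r\not\subseteq N_{s'}$ for each $s'\in s$, so $N_{s'}\in N_r$. By (1), every subset of $N_{s'}$ is then in $N_r$. Hence $N_s\subseteq N_r$.

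Applying this step twice reduces $L(r,s)$ to the assertions $L(r',s')$ with $r'\in r$. Induction on $r$ finishes the proof. ∎

The next lemma isolates what is needed to obtain Collection in $V^B$.

**Lemma 6.** Let $(\hat p)_{p\in P}$ be a set-indexed family in $B$ such that every element of $B$ is the join of the $\hat p$ below it. Write $p\Vdash\varphi$ for $\hat p\le⟦\varphi⟧$. Suppose a class function $\kappa(p,r)$ satisfies:

* **(invariance)** if $p\Vdash N_r=N_s$, then $\kappa(p,r)=\kappa(p,s)$;
* **(bounding)** $p\Vdash N_r\subseteq N_{\kappa(p,r)}$.

Then $V^B$ satisfies ZF.

*Proof.* Fix a formula $\varphi$ and a name $a$. For $u\in\operatorname{dom}a$, put

$$c_u(r)=⟦\exists y\in N_r\ \varphi(u,y)⟧,\qquad m_u(r)=c_u(r)\wedge\bigwedge_{s\in r}\neg c_u(s).$$

Since $c_u(r)\le m_u(r)\vee\bigvee_{s\in r}c_u(s)$, ∈-induction and Lemma 5(2) give

$$⟦\exists y\,\varphi(u,y)⟧=\bigvee_r m_u(r).$$

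By (1), $c_u(r)\wedge⟦N_r\in N_s⟧\le\bigvee_{s'\in s}c_u(s')$, and the right side is disjoint from $m_u(s)$. Lemma 5(3) and symmetry therefore give

$$m_u(r)\wedge m_u(s)\le⟦N_r=N_s⟧.$$

By invariance, for each $(u,p)\in\operatorname{dom}a\times P$ there is at most one value $\kappa(p,r)$ with $\hat p\le m_u(r)$. By Separation and Replacement, these values form a set $K$.

If $\hat p\le m_u(r)$, then $p\Vdash N_r\subseteq N_{\kappa(p,r)}\subseteq N_K$, so $\hat p\le c_u(K)$. Taking joins gives $⟦\exists y\,\varphi(u,y)⟧\le c_u(K)$. Thus $N_K$ witnesses Collection for $a$ and $\varphi$. ∎

The *double-negation interpretation* is $V^{B_0}$, where $B_0$ is the algebra of $\neg\neg$-stable subsets of $1$.

**Corollary 7.** In the theory of Theorem A, $V^{B_0}$ satisfies that $\prec_d$ is a well-order and that no function $f$ on $\omega$ has $f(m)\in f(n)$ whenever $m\prec_dn$.

*Proof.* Suppose $Y$ is forced to contain each number whose $\prec_d$-predecessors it contains. Then $\{n:{\Vdash}\ \check n\in Y\}$ is $\Phi_d$-closed, so it is $\omega$. This proves well-foundedness.

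Suppose $f$ is forced to be a function as described. We claim that $\Vdash f(\check n)=u$ implies $n\in\Phi_d(\Phi_d^{\rho(u)})$. Use induction on $u$. For $m\prec_dn$, there is not not a $v\in\operatorname{dom}u$ with $\Vdash f(\check m)=v$. Hence $\neg\neg(m\in\Phi_d^{\rho(u)})$, which proves the claim.

There is not not a name $u$ for $f(\check0)$, and any such $u$ gives $0\in\Phi_d^{\{\rho(u)\}}$. This contradicts statement 2 of Theorem A. ∎

Lemma 6 also determines the strength of the Bourbaki–Witt principle studied in [10]. It says that every inflationary map on a chain-complete poset has a fixed point, and it follows from Zorn's lemma.

**Corollary 8.** IZF_R plus the Bourbaki–Witt principle proves that $V^{B_0}$ satisfies each axiom of ZF. It is therefore equiconsistent with ZF.

*Proof.* Use the single generator $1$. Let $C_r$ be the class of trichotomous ordinals $\alpha$ with $\Vdash N_\alpha\subseteq N_r$. By trichotomy and Lemma 5(1), the map $\beta\mapsto N_\beta{\restriction}N_r$ injects each such $\alpha$ into $\mathcal P(\operatorname{dom}N_r\times B_0)$. So the members of $C_r$ are collapses of well-founded relations on subsets of one set, and $C_r$ is a set. The function $\kappa(1,r)=C_r$ is invariant.

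Bounding is $\neg\neg$-stable, so suppose it fails. By Lemma 5, $\Vdash N_{C_r}\subseteq N_r$. Then ∈-induction shows that $C_r$ contains every trichotomous ordinal. It is thus chain-complete under inclusion, and successor is an inflationary map on it without a fixed point. This is a contradiction. ∎

## 5. Forcing with graphs

We now prove Theorem B. Assume (W), with test set $\mathcal T$.

A graph will be the condition "this graph is ill-founded". The condition is inconsistent exactly when the graph is constructively well-founded. Treating constructive evidence as inconsistency is an idea from Buchholz's Ω-rule and from the forcing translations of Coquand and Avigad (see [16]). Here it turns classical well-foundedness in $V^B$ into constructive well-foundedness in $V$, where Replacement can be used.

### The algebra

For $p,q\in\mathcal T$, write $q\le p$ if there is a map $q\to p$. The set $Z$ of well-founded members of $\mathcal T$ is downward closed. For downward closed $E\subseteq\mathcal T$, put

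$$E^\perp=\{p:\forall q\le p\ (q\in E\to q\in Z)\}.$$

This is the Heyting implication $E\to Z$ among downward closed sets. The sets with $E=E^{\perp\perp}$ form a complete Boolean algebra $B$. Its bottom is $Z$, meets are intersections, joins are $(\bigcup E_i)^{\perp\perp}$, and complement is $\perp$. These facts hold intuitionistically.

Put $\hat p=\{q:q\le p\}^{\perp\perp}$. For $b\in B$ we have $\hat p\le b$ iff $p\in b$, so the $\hat p$ generate $B$ as Lemma 6 requires.

Every graph maps to the one-point loop, which is not well-founded. By (W), not every member of $\mathcal T$ is well-founded. Thus $0\ne1$ in $B$.

### Conditions have generic branches

Products of graphs carry the componentwise relation. Write $(G,i)$ for $G$ with base point $i$, and put

$$E_G(i)=\{p\in\mathcal T:p\text{ maps to }(G,i)\},\qquad\beta_G(i)=E_G(i)^{\perp\perp}.$$

**Lemma 9.** $\beta_G(i)\le\bigvee_{j<i}\beta_G(j)$.

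*Proof.* Let $q\in E_G(i)\cap\big(\bigcup_{j<i}E_G(j)\big)^\perp$. It suffices to show that $q$ is well-founded. Let $f:q\to(G,i)$ be a map, let $o$ be the base point of $q$, and let $k<o$.

Any $T\in\mathcal T$ mapping to $(q,k)\times q$ satisfies $T\le q$ and $T\in E_G(f(k))$. Since $f(k)<i$, it is well-founded. By (W), $(k,o)$ is accessible in $q\times q$.

Induction on accessible pairs $(a,b)$ shows that $a$ is accessible whenever $a<b$. Indeed, for $a'<a$ the induction hypothesis applies to $(a',a)<(a,b)$. Hence every $k<o$ is accessible, and so is $o$. ∎

**Lemma 10.** Let $R$ be a relation of $V^B$ for which every nonempty set has an $R$-minimal element. Let $T\in\mathcal T$, and let $g$ assign names to the nodes of $T$ so that $T\Vdash g(j)\,R\,g(i)$ whenever $j<i$. Then $T$ is well-founded.

*Proof.* Consider the name $w=\{(g(i),\beta_T(i)):i\text{ a node of }T\}$. If $o$ is the base point, then $T\in\beta_T(o)$, so $T\Vdash w\ne\varnothing$. By Lemma 9, $T$ forces that every element of $w$ has an $R$-predecessor in $w$. Hence $T\Vdash\bot$, which means $T\in Z$. ∎

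### Canonical bounds

For $p\in\mathcal T$ and a set $r$, let $X(p,r)$ be the following graph. Its nodes are the subsets of $\operatorname{dom}N_r\times B$, its base point is $N_r$, and

$$w<z\iff p\Vdash w\in z.$$

Every node is forced to be a subset of $N_r$. Conversely, if $p\Vdash y\subseteq N_r$, then $p$ forces $y$ to equal the node $y{\restriction}N_r$.

**Lemma 11.** The graph $p\times X(p,r)$ is well-founded.

*Proof.* Suppose $T\in\mathcal T$ maps to it. The first component shows that $T\le p$. The second component $g$ therefore satisfies $T\Vdash g(j)\in g(i)$ for $j<i$. Foundation holds in $V^B$, so $T$ is well-founded by Lemma 10. Apply (W). ∎

By recursion on the accessible nodes of this graph, define

$$\pi_r(i,z)=\{\pi_r(j,w):j<i,\ w<z\}.$$

Let $o$ be the base point of $p$, and put $\kappa(p,r)=\pi_r(o,N_r)$.

*Invariance.* Suppose $p\Vdash N_r=N_s$. Each node of $X(p,r)$ is forced by $p$ to equal a node of $X(p,s)$, and conversely. This correspondence respects $<$. By induction on accessible nodes, $\pi_r(i,z)=\pi_s(i,z')$ whenever both are defined and $p\Vdash z=z'$. Hence $\kappa(p,r)=\kappa(p,s)$.

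*Bounding.* We prove by ∈-induction on $s$ that, for every accessible $(i,z)$ with $p\Vdash z=N_s$,

$$\hat p\wedge\beta_p(i)\le⟦N_s\subseteq N_{\pi_r(i,z)}⟧.\tag{2}$$

Let $s'\in s$. Then $p\Vdash N_{s'}\subseteq N_s\subseteq N_r$. So there is a node $w$ with $p\Vdash w=N_{s'}$, and $w<z$.

For $j<i$ we have $\pi_r(j,w)\in\pi_r(i,z)$. The induction hypothesis and (1) give

$$\hat p\wedge\beta_p(j)\le⟦N_{s'}\subseteq N_{\pi_r(j,w)}⟧\le⟦\mathcal P(N_{s'})\subseteq N_{\pi_r(i,z)}⟧.$$

By Lemma 9, the last value is also above $\hat p\wedge\beta_p(i)$. This holds for every $s'\in s$, so (1) yields (2).

Now take $s=r$, $i=o$ and $z=N_r$. Since $\hat p\le\beta_p(o)$, we obtain $p\Vdash N_r\subseteq N_{\kappa(p,r)}$.

### Proof of Theorem B

By Lemma 6, $V^B$ satisfies ZF. Since $B$ is nontrivial, an inconsistency in ZF gives one in IZF_R + (W).

Suppose ZF proves that a primitive recursive relation $\prec$ on $\omega$ is well-founded, for all values of any numerical parameters. Given $T\in\mathcal T$ and a map $f:T\to(\omega,\prec,k)$, apply Lemma 10 with $g(i)$ the check name of $f(i)$. It shows that $T$ is well-founded. By (W), $k$ is accessible. Thus IZF_R + (W) proves that $\prec$ is well-founded.

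Suppose ZF proves $\forall n\,\exists m\,R(n,m)$, with $R$ primitive recursive. Let $\prec_n$ have just the edges $k+1\prec_nk$ for which $\forall m\le k\ \neg R(n,m)$. ZF proves that each $\prec_n$ is well-founded, hence so does IZF_R + (W). At each node $k$, either some $m\le k$ satisfies $R(n,m)$ or $k$ has a predecessor. Induction along $\prec_n$ therefore proves $\exists m\,R(n,m)$.

The converse directions hold because IZF_R + (W) is a subtheory of ZFC, and ZFC is $\Pi^1_1$-conservative over ZF. ∎

## 6. The principle (W)

Let $\Omega=\mathcal P(1)$. The following is the Tarski–Vaught form of the downward Löwenheim–Skolem theorem for one fixed signature.

> **(LS)** There is a set $X$ with the following property. For every set $S$, point $s_0\in S$ and relation $E\subseteq S\times\Omega\times S$, some $S_0\subseteq S$ contains $s_0$, is an image of a subset of $X$, and satisfies
> $$\forall s\in S_0\ \forall q\in\Omega\ \big(\exists t\,E(s,q,t)\to\exists t\in S_0\ E(s,q,t)\big).$$

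**Proposition 12.** Over IZF_R, (LS) implies (W).

*Proof.* Let $\mathcal T$ consist of all graphs on subsets of $X$. Given a graph $G=(S,<,s_0)$, let $E(s,q,t)$ say that $t<s$ and that $q$ is the truth value of "$t$ is accessible". Take $S_0$ from (LS), with a surjection $f:Y\to S_0$ where $Y\subseteq X$. Pull $<$ back to $Y$, and take a preimage of $s_0$ as base point. This is a member of $\mathcal T$ that maps to $G$.

We show by induction that $f$ sends accessible nodes $y$ to accessible nodes. Let $t<f(y)$. There is $y'<y$ such that $f(y')$ is accessible iff $t$ is. By induction $f(y')$ is accessible, so $t$ is. Hence $G$ is well-founded if $Y$ is. ∎

Thus the conclusions of Theorem B also hold for IZF_R + (LS), which is again a subtheory of ZFC.

**Proposition 13.** If ZF is consistent, IZF_R + (W) does not prove Collection.

*Proof.* We use the model $\mathcal K$ of Section 3, passing to finite fragments as before. Inside $\mathcal K$, let $\mathcal T$ consist of the graphs on downward closed subsets of $\omega$ containing $0$, with base point $0$ and edges $n+1<n$. This set witnesses (W) at the leaves, by dependent choice.

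Suppose the root forces the hypothesis of (W) for a graph $G$. Then $G$ is well-founded at every leaf. One leaf is isomorphic to a transitive model, and the root part of $G$ maps into its value at that leaf. So the root part is externally well-founded below its base point. External induction now shows that the root forces $G$ to be well-founded. Thus $\mathcal K$ satisfies (W).

If $\mathcal K$ satisfied Collection, then Collection would be realized in Section 2, simply by collecting the witnessing names. But Collection refutes the conjunction of statements 1 and 2 of Theorem A, by the argument in Section 1, and both are valid. ∎
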